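\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\k{\Bbbk}
\def\Z{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\ad{\mathrm{ad}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Powers, order and Jordan form of the antipode\\
of non-commutative formal diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brouder, Frabetti and Krattenthaler computed the antipode $S$ on the generators
of the non-commutative Hopf algebra of formal diffeomorphisms, and so obtained a
non-commutative Lagrange inversion formula. We extend their formula to all
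integer powers of $S$, and we determine the structure of this operator. In
characteristic zero we construct co-ordinates in which the antipode is linear,
and we deduce its Jordan normal form in every degree. Over an arbitrary field we
find its minimal polynomial. In characteristic $p$ its order in degree $n\ge3$ is
$2p^e$, where $e$ is the least integer such that $n\le 1+(1+p+\dots+p^e)$.
Finally, we give the powers and the minimal polynomial of the antipode for series
in several non-commuting variables.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\bf Introduction}

In \cite{BFK}, C.~Brouder, A.~Frabetti and C.~Krattenthaler showed that the
co-product dual to the composition of series $x+a_1x^2+a_2x^3+\cdots$ remains
co-associative when the $a_n$ do not commute. They obtained a graded connected
Hopf algebra $\H$, and their Theorem~2.14 expresses the antipode $Sa_n$ as a sum
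over a Catalan family. J.-C.~Novelli and J.-Y.~Thibon \cite{NT} later derived
this formula from non-commutative symmetric functions and from plane trees.
M.~Anshelevich, E.~G.~Effros and M.~Popa \cite{AEP} extended it to several
non-commuting variables, and A.~Frabetti and I.~Shestakov \cite{FS} recovered it
from the loop of formal diffeomorphisms.

For commuting coefficients, inversion is an involution, so one formula describes
all powers of the antipode. In $\H$ this fails from degree $3$ on, as was noticed
in \cite{BFK}. To our knowledge, what is known about the iterates of $S$ comes
from results on general graded connected Hopf algebras. In characteristic zero,
M.~Aguiar and A.~Lauve \cite{AL} computed the characteristic polynomial of $S$ in
degree $n$, and showed that $(S^2-\id)^n$ vanishes there. M.~Aguiar and S.~Mahajan
lowered this to $(S+\id)(S^2-\id)^{n-1}=0$ (see \cite{Gr}). D.~Grinberg \cite{Gr}
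proved, over any ring, that $(S+\id)(S^2-\id)^{n-2}=0$ in degree $n\geq3$ if the
elements of degree one commute, as they do in $\H$. These results bound the sizes
of the Jordan blocks of $S$, but they do not determine them.

In this paper we determine them, and we obtain three results on the antipode of
$\H$. The first is a closed formula for $S^ra_n$, valid for every $r\in\Z$
(Theorem~\ref{powers}). It is a sum over labelled plane trees whose index set
does not depend on $r$. The case $r=1$ is the formula of \cite{BFK}.

The second is the minimal polynomial over a field of any characteristic $p\geq0$
(Theorem~\ref{minpoly}). On the component $\H_n$ of degree $n\ge3$, it is
\[
(X+1)^{\nu(n)}(X-1)^{\nu(n-1)},\qquad
\nu(n)=\begin{cases} n-1&\text{if }p=0,\\
n-\lceil (n-1)/p\rceil&\text{if }p>0.\end{cases}
\]
Thus Grinberg's bound is exact for $\H$ in characteristic zero, and it is too
large in characteristic $p$ as soon as $n\ge p+2$. The exact order of $S$ in each
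degree follows.

The third, and the main one, is a normal form in characteristic zero. After one
primitive element has been split off, $\H$ becomes a free algebra with generators
$v_{m,j}$ on which the inversion formula has only two terms,
$Sv_{m,j}=-v_{m,j}-v_{m,j+1}$ (Theorem~\ref{linear}). We deduce in
Theorem~\ref{jordan} that the restriction of $S$ to $\H_n$ is similar to
\[
(-1)^n\ \oplus\ \bigoplus_{d=0}^{n-2}(-1)^{n-d-1}R_d ,
\]
where $R_d$ acts on $(\k^2)^{\otimes d}$ by applying
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to every factor and
reversing the order of the factors. This gives all Jordan blocks explicitly.

The plan is the following. In Section~\ref{s:hopf} we recall the Hopf algebra and
introduce a second set of generators, adapted to the variable $1/x$.
Section~\ref{s:powers} contains the formula for the powers of $S$. The minimal
polynomial and the order are computed in Section~\ref{s:min}, and the normal form
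in Section~\ref{s:normal}. In Section~\ref{s:several} we extend the first two
results to the Hopf algebras of \cite{AEP}. We do not determine the full Jordan
form in positive characteristic, nor in several variables.


\section{The Hopf algebra of formal diffeomorphisms}
\label{s:hopf}

In this section we fix the notation, and we rewrite the antipode in the
co-ordinates which will be used in Sections~\ref{s:min} and~\ref{s:normal}.

\subsection{Definition and notation}

Let $\k$ be a field of characteristic $p\ge0$, and let $\H=\k\<a_1,a_2,\dots\>$
be the free algebra with $\deg a_n=n$. Put $a_0=1$ and
$A=\sum_{n\ge0}a_nx^{n+1}$, where $x$ is a central variable. Linear maps are
applied to series coefficient by coefficient. By \cite[Theorem~2.11]{BFK}, the
co-product
\begin{equation}\label{coproduct}
\Delta A=\sum_{k\ge0}a_k\otimes A^{k+1}
\end{equation}
makes $\H$ a graded connected Hopf algebra. The theorem is stated there over
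$\mathbb{C}$, but all structure constants are integers, so it holds over $\Z$ and
over $\k$. The antipode is an anti-homomorphism of algebras, and
\eqref{coproduct} gives
\begin{equation}\label{fixA}
SA=x-\sum_{k\ge1}a_k\,(SA)^{k+1}.
\end{equation}
Throughout, we write
\[
N=S^2-\id .
\]
We denote by $F^k$ the $k$-th power of the augmentation ideal, which is spanned
by the words of length at least $k$. Since $Sa_n\equiv-a_n$ modulo $F^2$, we have
\begin{equation}\label{length}
(S+\id)F^1\subseteq F^2,\qquad NF^k\subseteq F^{k+1}.
\end{equation}

All our trees are rooted and plane. The \emph{preorder} of a tree lists the root
first, and then its subtrees from left to right, each in preorder.

\subsection{Co-ordinates at infinity}

Put $w=x^{-1}$, and define elements $c_n\in\H_n$ by
\[
W=A^{-1}=w+\sum_{n\ge1}c_nw^{1-n}.
\]
For instance, $c_1=-a_1$ and $c_2=a_1^2-a_2$. As $c_n\equiv-a_n$ modulo $F^2$, the
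$c_n$ generate $\H$ freely, and $F^k$ is also spanned by the words of length at
least $k$ in the $c_n$. In the language of non-commutative symmetric functions,
the $c_n$ are the elementary functions up to sign, and the $Sc_n$ are the free
cumulants of \cite{JMNT}.

\begin{lemma}\label{lem:c}
We have
\begin{equation}\label{DeltaW}
\Delta W=1\otimes W+\sum_{n\ge1}c_n\otimes W^{1-n}
\end{equation}
and
\begin{equation}\label{Sc}
Sc_n=\sum_{k=1}^n(-1)^k\sum_{n_1+\dots+n_k=n}\ \sum_T
\binom{1-n_1}{m_1}\cdots\binom{1-n_k}{m_k}\,c_{n_1}\cdots c_{n_k}.
\end{equation}
Here the $n_i$ are positive, $T$ runs over the trees with $k$ vertices, and $m_i$
is the number of children of the $i$-th vertex of $T$ in preorder.
\end{lemma}

\begin{proof}
The map $\sum_lh_lx^l\mapsto\sum_lh_l\otimes A^l$ is a ring homomorphism from
$\H((x))$ to $(\H\otimes\H)((x))$. It agrees with $\Delta$ on $A$, and therefore
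on $A^{-1}$. This is \eqref{DeltaW}.

Write $SW=w+\Gamma$, and put $C_m=\sum_n\binom{1-n}{m}c_nw^{1-n-m}$. The antipode
axiom applied to \eqref{DeltaW} gives
\[
\Gamma=-\sum_{n\ge1}c_n(w+\Gamma)^{1-n}=-\sum_{m\ge0}C_m\Gamma^m .
\]
Since $C_m$ is divisible by $w^{-m}$, this equation can be solved by iteration,
and $\Gamma=\sum_T(-1)^kC_{m_1}\cdots C_{m_k}$, summed over all trees. We extract
the coefficient of $w^{1-n}$, using $m_1+\dots+m_k=k-1$.
\end{proof}

The first values are $Sc_1=-c_1$, $Sc_2=-c_2$ and $Sc_3=-c_3-c_2c_1$.

\begin{lemma}\label{lem:D}
Let $D$ be the derivation of $\H$ defined by
\[
Dc_n=\sum_{i+j=n}(i-j)\,c_ic_j .
\]
Then $N^kc_n\equiv D^kc_n$ modulo $F^{k+2}$ for all $k\geq0$.
\end{lemma}

\begin{proof}
By \eqref{Sc}, we have $Sc_n\equiv-c_n+\sum_{i+j=n}(1-i)c_ic_j$ modulo $F^3$.
Applying $S$ again gives $S^2c_n\equiv c_n+Dc_n$ modulo $F^3$. As $S^2$ is an
algebra homomorphism, $Nu\equiv Du$ modulo $F^{l+2}$ for every word $u$ of length
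$l$. The claim follows by induction, using \eqref{length}.
\end{proof}


\section{Lagrange formula for the powers of the antipode}
\label{s:powers}

In this section we compute $S^ra_n$ for all integers $r$. We iterate the
expansion of $Sa_n$ over reduced trees found in \cite{NT,AEP}, and we record on
each edge the step which creates it.

\subsection{Labelled trees}

\begin{definition}\label{reading}
A \emph{labelling} $h$ of a tree $T$ assigns a positive integer to each edge.
We write $|h|$ for the sum of the labels, $s(h)$ for the number of distinct
labels, and $\max h$ for the largest one. All three are $0$ if $T$ has no edge.
The labelling is \emph{packed} if its distinct labels $h_1<\dots<h_s$ satisfy
$h_i-h_{i-1}\le2$ for all $i$, where $h_0=0$.

The \emph{reading order} on the vertices of $(T,h)$ is defined recursively. If
$T$ has an edge, delete all edges with label $\max h$. List the resulting trees
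according to the preorder of their roots in $T$ if $\max h$ is odd, and in the
opposite order if $\max h$ is even. Then replace each of them by its own reading
order. We denote by $m_i(T,h)$ the number of children in $T$ of the $i$-th vertex
in the reading order.
\end{definition}

For instance, let $T$ be a path with root $u_1$, followed by $u_2$ and $u_3$,
whose edges have the labels $2$ and $1$ in this order. The reading order is
$u_2,u_3,u_1$, and $(m_1,m_2,m_3)=(1,0,1)$.

A tree has only finitely many packed labellings. For $r\in\Z$ we put
\begin{equation}\label{beta}
\beta_r(h)=(-1)^{r+|h|}\binom{s(h)+\lfloor (r-\max h)/2\rfloor}{s(h)},
\end{equation}
where $\binom ys=y(y-1)\cdots(y-s+1)/s!$ for every integer $y$.

\subsection{Explicit formula}

\begin{theorem}\label{powers}
For all $r\in\Z$ and $n\ge1$, we have
\[
S^ra_n=\sum_{k=1}^n\ \sum_{\substack{n_1+\dots+n_k=n\\ n_1,\dots,n_k>0}}
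\lambda_r(n_1,\dots,n_k)\ a_{n_1}\cdots a_{n_k},
\]
with coefficients
\begin{equation}\label{lambda}
\lambda_r(n_1,\dots,n_k)=\sum_{(T,h)}\beta_r(h)
\binom{n_1+1}{m_1(T,h)}\cdots\binom{n_k+1}{m_k(T,h)},
\end{equation}
where $T$ runs over the trees with $k$ vertices, and $h$ over the packed
labellings of $T$.
\end{theorem}

For $r=1$, only the labelling with all labels equal to $1$ contributes. The
reading order is then the preorder, and $(m_1,\dots,m_k)$ runs over the sequences
with $m_k=0$, with sum $k-1$, and with $m_1+\dots+m_i\ge i$ for $i<k$. This is
\cite[Theorem~2.14]{BFK}.

\begin{proof}
The statement is an identity over $\Z$, so we may take $\k=\mathbb{Q}$. Call a
tree \emph{reduced} if none of its vertices has exactly one child. Its
\emph{nodes} are the vertices which are not leaves, and they form a tree, the
\emph{skeleton}. To a node with $j+1$ children we attach the letter $a_j$. If $h$
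is a labelling of the skeleton of a reduced tree $\tau$, let $a_{\tau,h}$ be the
product of these letters in the reading order. We claim that, for $r\ge0$,
\begin{equation}\label{reduced}
S^ra_n=\sum_\tau\ \sum_{\max h\le r}(-1)^{r+|h|}\,a_{\tau,h},
\end{equation}
where $\tau$ runs over the reduced trees with $n+1$ leaves, and $h$ need not be
packed.

This is clear for $r=0$. For $r=1$ it says that
$Sa_n=\sum_\sigma(-1)^la_{j_1}\cdots a_{j_l}$, where $a_{j_1},\dots,a_{j_l}$ are
the letters of the reduced tree $\sigma$ in preorder. This follows by iterating
\eqref{fixA}. Now assume \eqref{reduced} for some $r\ge1$, and apply $S^r$ to the
expansion of $Sa_n$. A term of the result is given by a tree $\sigma$ and, for its
$i$-th node, a reduced tree $\tau_i$ with $j_i+1$ leaves and labels at most $r$.
Substitute each $\tau_i$ for the corresponding node, and give the label $r+1$ to
the $l-1$ edges of the skeleton of $\sigma$. In this way we obtain every pair
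$(\tau,h)$ with $\max h\le r+1$ exactly once: we recover $\sigma$ by contracting
the edges with label at most $r$.

The preorder of the nodes of $\sigma$ is the preorder in $\tau$ of the roots of
the $\tau_i$. The map $S^r$ keeps the order of the factors if $r+1$ is odd, and
reverses it if $r+1$ is even. So the word obtained is $a_{\tau,h}$. Apart from the
labels of the $\tau_i$, its sign is
$(-1)^l(-1)^{rl}=(-1)^{r+1}(-1)^{(r+1)(l-1)}$, as required. This proves
\eqref{reduced}.

The reading order and the parity of $|h|$ depend only on the relative order and
on the parities of the labels. Every labelling arises in a unique way from a
packed one, with labels $h_1<\dots<h_s$, by replacing $h_i$ with
$h_i+2(g_1+\dots+g_i)$ for some integers $g_1,\dots,g_s\ge0$. The number of choices
for which all labels are at most $r$ is the binomial coefficient in \eqref{beta}.
This is also true if $0\le r<h_s$, because $h_s\le2s$ and the binomial coefficient
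then vanishes. Hence, for $r\geq0$,
\begin{equation}\label{packed}
S^ra_n=\sum_\tau\ \sum_{h\text{ packed}}\beta_r(h)\,a_{\tau,h}.
\end{equation}
By \eqref{length}, $N$ is nilpotent on $\H_n$, so that $S^{2t}=\sum_j\binom tjN^j$
for all $t\in\Z$. Thus both sides of \eqref{packed} are polynomial in $r$ on each
parity class, and \eqref{packed} holds for all $r\in\Z$.

Finally, fix the labelled skeleton $(T,h)$ and the word $a_{n_1}\cdots a_{n_k}$.
To reconstruct $\tau$ we must choose, for each $i$, which $m_i(T,h)$ of the
$n_i+1$ children of the $i$-th node are nodes. This gives \eqref{lambda}.
\end{proof}

For instance, $\lambda_{2t}(n_1,n_2)=t(n_2-n_1)$, and
\begin{align*}
S^{2t}a_3&=a_3+t\,[a_1,a_2],\\
S^{2t}a_4&=a_4+2t\,[a_1,a_3]-t\,[a_1^2,a_2]+t^2\,[a_1,[a_1,a_2]].
\end{align*}
For $|r|\ge2$ the sum \eqref{lambda} contains terms of both signs, and it does not
show directly which polynomials in $S$ vanish. This is the object of the next
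section.


\section{Minimal polynomial and order of the antipode}
\label{s:min}

In this section the characteristic $p$ is arbitrary. We bound the minimal
polynomial from above by a filtration which depends on $p$, and from below by a
computation in the Witt algebra.

\subsection{The weight filtration}

\begin{definition}
For $j\ge0$, let $\omega(j)$ be the number of integers $i$ with $0\le i<j$ which
are non-zero in $\k$, and put $\nu(n)=1+\omega(n-1)$. The \emph{weight} of the word
$c_{n_1}\cdots c_{n_k}$ is $\omega(n_1-1)+\dots+\omega(n_k-1)$.
\end{definition}

Thus $\omega(j)=j-\lceil j/p\rceil$ if $p>0$, and $\omega(j)=\max(j-1,0)$ if $p=0$.
In both cases $\omega$ is non-decreasing, and
$\omega(i)+\omega(j)\le\omega(i+j)$. In particular, a word of degree $n$ and length
$k$ has weight at most $\omega(n-k)$.

\begin{lemma}\label{lem:weight}
The element $Sc_n+c_n$ is a linear combination of words of weight less than
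$\omega(n-1)$.
\end{lemma}

\begin{proof}
Consider a term of \eqref{Sc} with $k\ge2$ which is non-zero in $\k$, and put
$j_i=n_i-1$. Then $m_1\ge1$ and $\sum_i(j_i+m_i)=n-1$. One of the integers
$j_1,\dots,j_1+m_1-1$ is non-zero in $\k$. For $m_1=1$ this holds because
$\binom{-j_1}{1}\ne0$, and for $m_1\ge2$ because two consecutive integers cannot
both vanish. So $\omega(j_1)<\omega(j_1+m_1)$, and therefore
\[
\sum_i\omega(j_i)<\sum_i\omega(j_i+m_i)\le\omega(n-1).\qedhere
\]
\end{proof}

\begin{corollary}\label{upper}
For $n\ge2$, the operators $N^{\nu(n)}$ and $(S+\id)N^{\nu(n-1)}$ vanish on
$\H_n$. Moreover, the element $P_n=N^{\nu(n)-1}c_n$ satisfies $SP_n=-P_n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:weight}, $S$ sends a word of length $k$ to $(-1)^k$ times the
reversed word, modulo words of smaller weight. Hence $N$ strictly lowers the
weight, and $N^l$ kills the words of weight less than $l$. The words of degree $n$
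have weight less than $\nu(n)$. Those of length at least two, whose span contains
$(S+\id)\H_n$, have weight less than $\nu(n-1)$. Finally, $(S+\id)c_n$ involves
only words of weight less than $\nu(n)-1$.
\end{proof}

\subsection{A computation in the Witt algebra}

\begin{lemma}\label{lower}
Let $n\ge2$, and assume that $n$ is odd if $p=2$. Then $D^{\nu(n)-1}c_n\ne0$. In
particular, $P_n$ has a non-zero component of length $\nu(n)\le n-1$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,\dots$ be the linear forms dual to $c_1,c_2,\dots$, with the Witt
bracket $[e_i,e_j]=(i-j)e_{i+j}$. We pair tensors of such forms with words of the
same length. The transpose of $D$ sends a tensor to the sum of the tensors
obtained by bracketing two adjacent factors. Since $[\gamma,\gamma]=0$, we get
\begin{equation}\label{pairing}
\<\gamma^{\otimes k}\otimes\zeta,\,D^kc_n\>=\<\ad_\gamma^k\,\zeta,\,c_n\>
\end{equation}
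for any forms $\gamma$ and $\zeta$. Put $f_j=e_{j+1}$, and take $\gamma=-e_1-e_2$,
$\zeta=f_1$ and $k=\omega(n-1)$. We have
\[
[\gamma,f_j]=j\,f_{j+1}+(j-1)\,f_{j+2}.
\]
So \eqref{pairing} is a sum over the paths from $1$ to $n-1$ with $k$ steps. A
short step $j\to j+1$ contributes a factor $j$, and a long step $j\to j+2$ a factor
$j-1$. Each such path has $n-2-k$ long steps, and this is the number of multiples
of $p$ in $\{1,\dots,n-2\}$.

If $p=0$, there is only one path, and it contributes $(n-2)!$. If $p=2$, the only
path with a non-zero contribution is $1\to2\to4\to\dots\to n-1$, and it
contributes $1$.

Let $p$ be an odd prime, and let $q\le n-2$ be a positive multiple of $p$. The
short step from $q$ has factor zero, so a contributing path contains one of the
long steps $q-1\to q+1$ and $q\to q+2$. This accounts for all of its long steps.
Hence the path visits $q-1$, and also $q+2$ unless $q=n-2$, and the sum over the
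paths factorises. If $q<n-2$, the two ways from $q-1$ to $q+2$ contribute
\[
(q-2)(q+1)+(q-1)^2=-1\quad\text{in }\k .
\]
If $q=n-2$, the final step $q-1\to q+1$ contributes $-2$. All remaining steps are
short, and they start at integers not divisible by $p$. So \eqref{pairing} is
non-zero. The last assertion follows from Lemma~\ref{lem:D}.
\end{proof}

\subsection{The minimal polynomial}

\begin{theorem}\label{minpoly}
Over any field, and for $n\ge3$, the minimal polynomial of $S$ on $\H_n$ is
\[
(X+1)^{\nu(n)}(X-1)^{\nu(n-1)}.
\]
\end{theorem}

\begin{proof}
As $\nu(n)-\nu(n-1)$ is $0$ or $1$, this polynomial annihilates $S$ by
Corollary~\ref{upper}. For the converse we use the following remark. If $u$ is not
a polynomial in $c_1$, then $c_1u+uc_1\ne0$. Indeed, among the words of $u$ which
are not powers of $c_1$, choose a word $v$ beginning with as many letters $c_1$ as
possible. Then $c_1v$ occurs in $c_1u$, but not in $uc_1$. By Lemma~\ref{lower}, the
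remark applies to $u=P_{n-1}$, provided that $n$ is even if $p=2$.

Let $p\ne2$. The element $P_n$ is an eigenvector for the eigenvalue $-1$, and it
lies in the image of $(S+\id)^{\nu(n)-1}$. So there is a Jordan block of size at
least $\nu(n)$ for this eigenvalue. Similarly,
\[
c_1P_{n-1}+P_{n-1}c_1=N^{\nu(n-1)-1}(c_1c_{n-1}+c_{n-1}c_1)
\]
is non-zero, is fixed by $S$, and lies in the image of $(S-\id)^{\nu(n-1)-1}$. This
gives a block of size at least $\nu(n-1)$ for the eigenvalue $1$.

Let $p=2$. Then $\nu(n)=\lceil n/2\rceil$, the polynomial is $(X+1)^n$, and
$N=(S+\id)^2$. If $n$ is odd, we have $(S+\id)^{n-1}c_n=P_n\ne0$. If $n$ is even, we
have
\[
(S+\id)^{n-1}(c_1c_{n-1})=(S+\id)(c_1P_{n-1})=c_1P_{n-1}+P_{n-1}c_1\neq0.\qedhere
\]
\end{proof}

\begin{corollary}\label{order}
Let $p>0$ and $n\ge3$. The order of $S$ on $\H_n$ is $2p^e$, where $e$ is the least
integer such that $n\le1+(1+p+\dots+p^e)$.
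\end{corollary}

\begin{proof}
By Theorem~\ref{minpoly}, $N^k$ vanishes on $\H_n$ if and only if $k\ge\nu(n)$.
Since $S^{2p^e}-\id=N^{p^e}$, the order of $S^2$ is the least power $p^e$ which
exceeds $\omega(n-1)=\lfloor(n-1)(p-1)/p\rfloor$. This inequality means that
$n-1<p^{e+1}/(p-1)$, that is, $n-1\le1+p+\dots+p^e$. The order of $S$ is even,
because $-1$ is an eigenvalue if $p$ is odd, and because $S\neq\id$ is unipotent if
$p=2$.
\end{proof}

\begin{remark}
The numbers $1+p+\dots+p^e$ are also the smallest possible lower ramification
numbers of a series tangent to the identity in characteristic $p$, by a theorem
of S.~Sen \cite{Sen}; see \cite{LR}. There they measure the contact with the
identity of the $p^e$-th iterate of one series under composition.

Corollary~\ref{order} shows that the antipode of $\H$ has infinite order in every
characteristic. This gives a negative answer to a question of P.~Gilmartin
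\cite[Question~5.6]{Gi} on connected Hopf algebras in characteristic $p$. We do not
claim that it is the first or the simplest such example.
\end{remark}


\section{Normal form of the antipode}
\label{s:normal}

In this section $\k$ has characteristic zero. We first split off the primitive
element $c_1$ in a way which is compatible with $S$. Then we show that the
remaining sub-algebra is freely generated by a subspace stable under $S$, and we
read off the Jordan form.

\subsection{Splitting off the generator of degree one}

Let $M$ be the operator $Mu=\frac12(c_1u+uc_1)$. Let $\partial$ be the derivation
given by
\[
\partial c_1=1,\qquad \partial c_n=-\tfrac{n-2}{2}\,c_{n-1}\quad(n\ge2),
\]
and let $\K=\bigoplus_m\K_m$ be its kernel, a graded sub-algebra of $\H$.

\begin{lemma}\label{split}
We have $SM=-MS$ and $S\partial=-\partial S$. In particular, $\K$ is stable under
$S$. Moreover, each $M^i$ is injective on $\K$, and
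\[
\H_n=\bigoplus_{i=0}^nM^i\K_{n-i},\qquad
\sum_{m\ge0}(\dim\K_m)\,t^m=1+\frac{t^2}{1-2t}.
\]
\end{lemma}

\begin{proof}
The first relation follows from $Sc_1=-c_1$. Let $\chi$ be the linear form with
$\chi(c_1)=1$ which vanishes outside degree one. It satisfies
$\chi(uv)=\chi(u)\varepsilon(v)+\varepsilon(u)\chi(v)$, where $\varepsilon$ is the
co-unit. Hence $\partial_L=(\chi\otimes\id)\Delta$ and
$\partial_R=(\id\otimes\chi)\Delta$ are derivations. From \eqref{DeltaW} and
$\chi(W^j)=jw^{j-1}$ we get $\partial_LW=1$ and $\partial_RW=dW/dw$. Therefore
$\partial=\frac12(\partial_L+\partial_R)$. Since $\chi S=-\chi$ and $S$ reverses
the co-product, we have $\partial_LS=-S\partial_R$ and $\partial_RS=-S\partial_L$.
This proves the second relation.

Next, $\partial M-M\partial=\id$, so that $\partial M^iu=iM^{i-1}u$ for $u\in\K$.
Hence $M^i$ is injective on $\K$. The sum of the $M^i\K$ is direct, because
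$M\partial$ acts on $M^i\K$ as the scalar $i$. If $v\in\H_n$, we may assume by
induction that $\partial v=\sum_iM^iu_i$ with $u_i\in\K$, and then
$v-\sum_iM^{i+1}u_i/(i+1)$ lies in $\K$. This gives the decomposition. It follows
that $\dim\K_m=\dim\H_m-\dim\H_{m-1}$, and $\dim\H_m=2^{m-1}$ for $m\ge1$.
\end{proof}

\subsection{Linearisation}

\begin{definition}
For $m\ge2$ and $j\ge0$, put
\[
\tilde c_m=\sum_{i=0}^{m-2}\frac1{2^i}\binom{m-2}{i}M^ic_{m-i},\qquad
v_{m,j}=(-S-\id)^j\Big(\frac{\id-S}{2}\Big)^{m-1}\tilde c_m .
\]
\end{definition}

The identity $(i+1)\binom{m-2}{i+1}=(m-2-i)\binom{m-2}{i}$ shows that
$\partial\tilde c_m=0$, so that $v_{m,j}\in\K_m$. By Corollary~\ref{upper},
$N^{m-1}$ vanishes on $\H_m$, and hence $v_{m,j}=0$ for $j\ge m-1$. For instance,
\[
v_{2,0}=c_2,\qquad v_{3,1}=-\tfrac12[c_1,c_2].
\]

\begin{theorem}\label{linear}
The elements $v_{m,j}$, with $m\ge2$ and $0\le j\le m-2$, generate $\K$ freely.
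Hence the elements $M^i(v_{m_1,j_1}\cdots v_{m_k,j_k})$, with $i,k\ge0$, form a
basis of $\H$. For all $r\in\Z$ we have $S^rM=(-1)^rMS^r$ and
\begin{equation}\label{Sv}
S^rv_{m,j}=(-1)^r\sum_{i=0}^{m-2-j}\binom ri\,v_{m,j+i}.
\end{equation}
\end{theorem}

\begin{proof}
By definition, $Sv_{m,j}=-v_{m,j}-v_{m,j+1}$, and \eqref{Sv} follows. The span
$V_m$ of the $v_{m,j}$ is stable under $S$ and has dimension at most $m-1$. It
contains the $m-1$ elements $z_{m,j}=N^jv_{m,0}$, for $0\le j\le m-2$. We show that
the products of these elements are linearly independent. The argument is a
filtered version of Lazard's elimination (see \cite{Re}).

Order the words in the $c_n$ of a given degree first by their length, then by
their number of letters different from $c_1$, and then lexicographically, with
$c_1<c_2<\cdots$. This order is compatible with concatenation. Hence the smallest
word of a product of homogeneous elements is the product of their smallest words.

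By \eqref{length} we have $v_{m,0}\equiv c_m$ modulo $F^2$, so that
$z_{m,j}\equiv D^jc_m$ modulo $F^{j+2}$ by Lemma~\ref{lem:D}. Now $Dc_1=Dc_2=0$,
and for $m\ge3$ the element $Dc_m$ equals $-(m-2)[c_1,c_{m-1}]$ plus words with two
letters different from $c_1$. It follows that
\[
D^jc_m=(-1)^j\frac{(m-2)!}{(m-2-j)!}\ \ad_{c_1}^j\,c_{m-j}+\cdots,
\]
where the dots stand for words with at least two letters different from $c_1$.
So the smallest word of $z_{m,j}$ is $c_1^jc_{m-j}$. A product of words $c_1^jc_i$
with $i\ge2$ determines its factors. Therefore distinct products of the $z_{m,j}$
have distinct smallest words, and they are linearly independent.

Consequently $\dim V_m=m-1$, the $v_{m,j}$ form a basis of $V_m$, and the tensor
algebra on $V=\bigoplus_{m\geq2}V_m$ embeds in $\K$. Its Hilbert series is
\[
\Big(1-\frac{t^2}{(1-t)^2}\Big)^{-1}=1+\frac{t^2}{1-2t}.
\]
By Lemma~\ref{split} it is all of $\K$. The other assertions follow from the same
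lemma.
\end{proof}

\subsection{The Jordan blocks}

Let $E=\k^2$, and let $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
For $d\ge0$, define an operator $R_d$ on $E^{\otimes d}$ by
\[
R_d(u_1\otimes\dots\otimes u_d)=Ju_d\otimes\dots\otimes Ju_1 .
\]
Let $\pi_{d,i}$ be the number of palindromes of length $d$ in the letters $0$ and
$1$ which contain exactly $i$ letters $1$. It is the coefficient of $y^i$ in
$(1+y^2)^{\lfloor d/2\rfloor}(1+y)^{d-2\lfloor d/2\rfloor}$.

\begin{theorem}\label{jordan}
In characteristic zero, the restriction of $S$ to $\H_n$ is similar to
\[
(-1)^n\ \oplus\ \bigoplus_{d=0}^{n-2}(-1)^{n-d-1}R_d ,
\]
where the first summand has dimension one. The Jordan blocks of $R_d$ have the
sizes $d+1-2i$, for $0\le i\le d/2$, and the number of blocks of size $d+1-2i$ with
eigenvalue $\pm1$ is
\begin{equation}\label{mult}
\frac12\left[\binom di-\binom d{i-1}\pm(\pi_{d,i}-\pi_{d,i-1})\right].
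\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{split}, the restriction of $S$ to $\H_n$ is similar to the direct sum
of the operators $(-1)^{n-m}S|_{\K_m}$, for $0\le m\le n$. Here $\K_0=\k$ and
$\K_1=0$. So for the first claim it is enough to show that $S|_{\K_{d+2}}$ is
similar to $-R_d$.

The matrix $J$ acts on the symmetric power $\mathrm{Sym}^{m-2}E$ as a single Jordan
block. By \eqref{Sv}, we can therefore identify $V_m$ with $\mathrm{Sym}^{m-2}E$ in
such a way that $S$ becomes $-J$. Since $\K$ is the tensor algebra on $V$, the group
$SL_2$ now acts on $\K$ by graded algebra automorphisms. Let $\theta$ be the
anti-automorphism of $\K$ which is $-\id$ on $V$. It is an involution, it commutes
with $SL_2$, and $S=\theta J$ on $\K$, because both sides are anti-automorphisms
which agree on $V$.

Thus $\K_{d+2}$ is a rational representation of $SL_2\times\Z/2\Z$. So is
$E^{\otimes d}$, if we let $\theta$ act as minus the reversal of the factors, and
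there $\theta J=-R_d$. It suffices to show that these two representations have the
same character.

Let $g=\mathrm{diag}(q,q^{-1})$, $\alpha=q+q^{-1}$ and $\alpha_2=q^2+q^{-2}$. The
graded trace of $g$ on $V$ is $f(t,q)=t^2/(1-\alpha t+t^2)$. Its graded trace on
$\K$ is therefore
\[
\frac1{1-f(t,q)}=1+\frac{t^2}{1-\alpha t}.
\]
In a basis of $V$ made of eigenvectors of $g$, only the palindromic words
contribute to the trace of $\theta g$. Since
$1-\alpha_2t^2+t^4=(1-\alpha t+t^2)(1+\alpha t+t^2)$, the graded trace of $\theta g$
on $\K$ is
\[
\frac{1-f(t,q)}{1-f(t^2,q^2)}
=\frac{(1-\alpha t)(1+\alpha t+t^2)}{1-\alpha_2t^2}
=1-\frac{t^2(1+\alpha t)}{1-\alpha_2t^2}.
\]
The coefficients of $t^{d+2}$ in these two series are $\alpha^d$ and
$-\alpha_2^{\lfloor d/2\rfloor}\alpha^{d-2\lfloor d/2\rfloor}$. These are the traces
of $g$ and $\theta g$ on $E^{\otimes d}$, which proves the first claim.

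In the eigenspace of the reversal of $E^{\otimes d}$ for the eigenvalue $\pm1$, the
eigenvalue $q^{d-2i}$ of $g$ has multiplicity
$\frac12\big[\binom di\pm\pi_{d,i}\big]$. Hence this eigenspace contains
$\mathrm{Sym}^{d-2i}E$ with the multiplicity \eqref{mult}. On each copy $R_d$ acts
as $\pm J$, which is a single Jordan block.
\end{proof}

In low degrees, the sizes of the Jordan blocks of $S$ on $\H_n$ are the following.
\[
\begin{array}{c|l|l}
n&\text{eigenvalue }1&\text{eigenvalue }-1\\ \hline
2&1&1\\
3&1&2,1\\
4&2,1,1&3,1\\
5&3,2,1&4,2,2,1,1\\
6&4,3,3,2,2,1,1&5,3,3,2,1,1,1
\end{array}
\]
By \eqref{mult}, the operator $R_d$ has $\binom d{\lfloor d/2\rfloor}$ blocks in all.
This gives the exact extent to which inversion remains an involution.

\begin{corollary}
In characteristic zero, the space of elements of $\H_n$ fixed by $S^2$ has
dimension $1+\sum_{d=0}^{n-2}\binom d{\lfloor d/2\rfloor}$.
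\end{corollary}


\section{Series in several variables}
\label{s:several}

In this section we extend Theorems~\ref{powers} and~\ref{minpoly} to series in
$\ell\ge2$ variables $x_1,\dots,x_\ell$, over an arbitrary field. As in \cite{AEP},
the variables commute with the coefficients, but not with each other.

Let $\H^{(\ell)}$ be the free algebra on generators $a^i_u$ of degree $|u|-1$, where
$1\le i\le\ell$ and $u$ is a word of length $|u|\ge2$ in the letters $1,\dots,\ell$.
For $u=u_1\cdots u_k$ write $x_u=x_{u_1}\cdots x_{u_k}$. Put
\[
A^i=x_i+\sum_ua^i_ux_u,\qquad
\Delta A^i=1\otimes A^i+\sum_ua^i_u\otimes A^{u_1}\cdots A^{u_k}.
\]
Up to the order of the tensor factors, this is the graded connected Hopf algebra
studied in \cite{AEP}. We keep the notations $S$, $N$ and $F^k$.

We now colour all vertices of a reduced tree with $1,\dots,\ell$. To a node of
colour $j$, whose children have the colours $v_1,\dots,v_k$ from left to right, we
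attach the letter $a^j_{v_1\cdots v_k}$. We define $a_{\tau,h}$ as before, except
that in Definition~\ref{reading} the preorder is replaced by its mirror image, in
which the subtrees of a vertex are listed from right to left.

\begin{theorem}
Let $\ell\ge2$. For all $r\in\Z$ we have
\begin{equation}\label{multi}
S^ra^i_u=\sum_\tau\ \sum_{h\text{ packed}}\beta_r(h)\,a_{\tau,h},
\end{equation}
where $\tau$ runs over the coloured reduced trees whose root has colour $i$ and whose
leaves spell $u$. Over any field, and for all $n\ge1$, the minimal polynomial of $S$
on $\H^{(\ell)}_n$ is $(X+1)^n(X-1)^{n-1}$.
\end{theorem}

\begin{proof}
Put $a^i_j=\delta_{ij}$ for a single letter $j$. The antipode axiom gives
\[
Sa^i_u=-\sum_{k\ge2}\ \sum_{v_1,\dots,v_k}\ \sum_{u=u^1\cdots u^k}
a^i_{v_1\cdots v_k}\,(Sa^{v_k}_{u^k})\cdots(Sa^{v_1}_{u^1}),
\]
where the words $u^1,\dots,u^k$ are non-empty. Iteration yields \eqref{multi} for
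$r=1$, which is the reduced tree formula of \cite{AEP}. From there, the proof of
\eqref{packed} applies without change, since substituting a tree for a node
respects the colours and the mirrored preorder.

The inclusions \eqref{length} still hold, and words of degree $n$ have length at
most $n$. So $(S+\id)N^{n-1}$ vanishes in degree $n$; this is the general bound of
Aguiar and Mahajan. By \eqref{multi}, $S^2a^i_u\equiv a^i_u+Da^i_u$ modulo $F^3$.
Here $D$ is the derivation for which $Da^i_u$ is the sum, over the trees with two
nodes, of the commutators $[\text{child},\text{root}]$ of the two letters.

Identify a linear form $\xi$ on the generators with the derivation
$x_i\mapsto\sum_u\xi(a^i_u)x_u$. Then
$\<\xi\otimes\eta,Da^i_u\>=\<[\xi,\eta],a^i_u\>$, so that \eqref{pairing} holds with
$a^i_u$ in place of $c_n$. Take $\gamma(x_1)=x_1x_2$ and $\zeta(x_2)=x_1x_1$, with
$\gamma$ and $\zeta$ vanishing on the other variables. As $\gamma(x_2)=0$, we have
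\[
(\ad_\gamma^{n-1}\zeta)(x_2)=\gamma^{n-1}(x_1x_1),
\]
and this contains $x_1x_2^{n-1}x_1$ with coefficient $1$. Hence the generator
$g_n=a^2_{12\cdots21}$ of degree $n$ satisfies $P_n:=N^{n-1}g_n\ne0$ in every
characteristic, and $SP_n=-P_n$.

If $p=2$, we conclude from $N^{n-1}=(S+\id)^{2n-2}$. If $p\ne2$, the element $P_n$
gives a block of size $n$ for the eigenvalue $-1$. For $n\ge2$, choose a generator
$y$ of degree one such that $P_{n-1}$ is not a polynomial in $y$. As in the proof of
Theorem~\ref{minpoly}, the element
$yP_{n-1}+P_{n-1}y=N^{n-2}(yg_{n-1}+g_{n-1}y)$ is non-zero and fixed by $S$. It gives
a block of size $n-1$ for the eigenvalue $1$.
\end{proof}

Thus, from two variables on, the general bounds recalled in the Introduction are
attained in every degree, and the dependence on the characteristic found in
Theorem~\ref{minpoly} disappears.


\end{document}
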